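\documentclass{article}
\usepackage[margin=1.1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{natbib}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\title{Stability in Federated Learning: \\ A Short Proof that the Price of Anarchy is at Most 3}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In federated learning, agents average their locally trained models. When the agents choose their own partners, the coalitions they settle into need not minimize total error. Donahue and Kleinberg studied this loss in a hedonic game of mean estimation and proved that every individually stable partition costs at most 9 times the optimum. Their proof divides the players into four types and rests on seven lemmas, several of them long case analyses of derivatives. In this work, we give a one-page proof that uses no calculus and no player types, and that lowers the constant from 9 to 3 under the same hypotheses. Its central step is that any two coalitions with few samples admit an explicit deviation, found by comparing one number for each coalition. Separately, we give a short proof of their algorithm for computing an optimal partition, and an example showing that the constant cannot be lowered below $3/2$.
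\end{abstract}

\section{Introduction}

A hospital with few patient records cannot train an accurate model alone. Federated learning \citep{mcmahan} lets it average its model with those of other hospitals, which reduces sampling noise. It also introduces bias, because the hospitals serve different populations. Each agent therefore has preferences about whom to federate with, and the result is a \emph{hedonic game}: the players split into coalitions, and each player's cost depends only on its own coalition.

A partition of the players may be \emph{stable}, meaning that nobody is both willing and permitted to move. It may also be \emph{optimal}, meaning that total error is as small as possible. The \emph{Price of Anarchy} \citep{kp} is the cost of the worst stable partition divided by the optimal cost. The main theorem of \citet{dk} says that this ratio is at most 9 in their model of federation, whatever the number of players and their sample sizes.

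\paragraph{The present work: Counting coalitions}
We give a short proof of this theorem, with 3 in place of 9. In suitable units, a stable partition costs at most the optimum plus one for each of its coalitions, and its number of coalitions is at most twice the optimum. Adding the two bounds gives the result.

Section~\ref{sec:model} describes the game. Section~\ref{sec:opt} rewrites the cost and revisits the algorithm of \citet{dk} for finding an optimal partition. Section~\ref{sec:poa} presents the Price of Anarchy bound. A reader who wants only this bound needs Equations \eqref{eq:e} and \eqref{eq:f}, the statements in Section~\ref{sec:poa}, and Appendix~\ref{app:poa}.

\section{Related work}

\paragraph{Game theory in federated learning}
The game we study was introduced by \citet{dkmodel}, and its fairness properties were examined in \citet{dkfair}. Other models lead to different efficiency questions. \citet{blum} consider agents who choose how many samples to contribute, \citet{bassily} consider agents who choose privacy levels, and \citet{hasan} considers hedonic games with monetary transfers. The last of these quotes 9 as the bound for our game. We know of no earlier improvement of that constant or simplification of its proof.

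\paragraph{The earlier proof}
The closest work is \citet{dk}, whose numbering we take from the arXiv version. They bound each player's best and worst possible errors, according to its size and the total size of its partners (their Lemmas 12--14). This leaves very small players in very small coalitions. A four-case stability argument shows that such players occupy at most one coalition (their Lemmas 15--18), and a further case analysis absorbs the cost of that coalition.

We keep two of their ideas. The option of local learning limits what a player pays, and two coalitions with few samples cannot coexist because one would accept a member of the other. The cost formula in Section~\ref{sec:opt} is also theirs. Our contributions are the rule that identifies the moving player without cases, and the comparison of all costs with a single sum of truncated sizes. We assume none of their results.

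\section{Model and assumptions}\label{sec:model}

There are $M$ players, and player $i$ holds $n_i>0$ samples. A \emph{coalition} is a nonempty set $C$ of players, and $N_C=\sum_{i\in C}n_i$. Each player wants to estimate the mean of its own distribution. A coalition uses the average of its members' sample means, weighted by the $n_i$.

\subsection{The error model of \citet{dkmodel}}

Let $\mu_e>0$ be the expected variance of a sample, and let $\sigma^2>0$ be the variance of the true means across players. The game is defined by the expected squared error of player $j$ in coalition $C$:
\begin{equation}\label{eq:err}
err_j(C)=\frac{\mu_e}{N_C}+\sigma^2\cdot\frac{\sum_{i\in C\setminus\{j\}}n_i^2+(N_C-n_j)^2}{N_C^2}.
\end{equation}
The first term is sampling noise and the second is the bias caused by $j$'s partners.

\subsection{Rescaling}

We call $x_i=n_i\sigma^2/\mu_e$ the \emph{size} of player $i$, and number the players so that $x_1\le\dots\le x_M$. For a coalition $C$, set
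\[
X_C=\sum_{i\in C}x_i,\qquad q_C=\frac{1}{X_C}\sum_{i\in C}x_i^2,\qquad T_C=1+X_C+q_C.
\]
We call $X_C$ the \emph{mass} of $C$. The number $q_C$ is a weighted average of the sizes in $C$, so it lies between the smallest and the largest of them. Write $e_j(C)=err_j(C)/\sigma^2$. Expanding the square in \eqref{eq:err} gives
\begin{equation}\label{eq:e}
e_j(C)=\frac{1}{X_C}+\frac{\sum_{i\in C\setminus\{j\}}x_i^2+(X_C-x_j)^2}{X_C^2}=\frac{T_C-2x_j}{X_C}.
\end{equation}
In particular, a player who learns alone has error $e_j(\{j\})=1/x_j$.

\section{Optimality}\label{sec:opt}

We use the objective of \citet{dk}.

\begin{definition}
The cost of a partition $\Pi$ of the players is $f_w(\Pi)=\sum_{C\in\Pi}\sum_{j\in C}n_j\cdot err_j(C)$. A partition of minimum cost is \emph{optimal}.
\end{definition}

We work with $f=f_w/\mu_e$, which has the same minimizers and the same cost ratios. Then $f(\Pi)=\sum_{C\in\Pi}f(C)$, where $f(C)=\sum_{j\in C}x_je_j(C)$. By \eqref{eq:e} this sum is $T_C-2q_C$, so
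\begin{equation}\label{eq:f}
f(C)=1+X_C-q_C=1+\sum_{j\in C}\frac{x_j(X_C-x_j)}{X_C}.
\end{equation}

\subsection{Finding an optimal partition}

This subsection concerns the other theorem of \citet{dk}, and is not used in Section~\ref{sec:poa}. Let $P_k=\{1,\dots,k\}$. Let $\Pi_k$ be the partition in which $P_k$ is a coalition and everyone else is alone.

\begin{theorem}[\citealp{dk}, Theorem 1]\label{thm:opt}
Let $k^*$ be the least $k<M$ with $e_{k+1}(P_{k+1})>e_{k+1}(\{k+1\})$, or let $k^*=M$ if there is none. Then $\Pi_{k^*}$ is optimal.
\end{theorem}

\paragraph{The supporting lemmas}
Two lemmas suffice, and Appendix~\ref{app:opt} contains the proofs. The first reduces the search to the partitions $\Pi_k$. The inequality appears inside the proof of Lemma 9 of \citet{dk}, and we derive it from one identity.

\begin{lemma}[Isolating the largest player]\label{lem:isolate}
Let $P,Q$ be disjoint coalitions, let $m\in P$ be a largest player of $P\cup Q$, and let $R=(P\cup Q)\setminus\{m\}$. Then $f(R)+f(\{m\})\le f(P)+f(Q)$.
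\end{lemma}

The second shows that the greedy rule selects the best $\Pi_k$. Its statement about signs is a case of their Lemma 5.

\begin{lemma}[Convexity]\label{lem:convex}
For $1\le k<M$, the difference $f(\Pi_{k+1})-f(\Pi_k)$ is nondecreasing in $k$, and it has the same sign as $e_{k+1}(P_{k+1})-e_{k+1}(\{k+1\})$.
\end{lemma}

\section{Price of Anarchy}\label{sec:poa}

A partition $\Pi$ is \emph{individually stable} \citep{bj} if no player can strictly lower its error by moving to a coalition of $\Pi$ whose members all weakly prefer to admit it, or by leaving to learn alone. Such a partition can be noticeably worse than optimal, as the following example shows. It is checked in Appendix~\ref{app:example}.

\begin{example}\label{ex}
Take four players of sizes $\varepsilon,\frac14,\frac14,z$, with $0<\varepsilon\le\frac18$. For all large $z$, the partition $\{1\},\{2,3,4\}$ is individually stable. As $z\to\infty$, its cost tends to $3$, while the cost of $\{1,2,3,4\}$ tends to $2+2\varepsilon$. Hence no constant below $3/2$ bounds the Price of Anarchy.
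\end{example}

Our main result implies Theorem 2 of \citet{dk}, which is the same statement with the constant 9.

\begin{theorem}[Price of Anarchy]\label{thm:poa}
If $\Pi$ is individually stable and $\Pi_{opt}$ is optimal, then
\[
\frac{f_w(\Pi)}{f_w(\Pi_{opt})}\le 3.
\]
\end{theorem}

\paragraph{Outline of the proof}
We truncate the sizes at 1 and compare everything with a single quantity $L$:
\[
w_i=\min(x_i,1),\qquad L=1+\sum_{i<M}w_i.
\]
The optimum is at least $L$, and a stable partition $\Pi$ costs at most $L+|\Pi|$. All but one of its coalitions have mass above $1/2$, which forces $|\Pi|\le 2L$. The proofs are in Appendix~\ref{app:poa}.

\paragraph{The supporting lemmas}
The lower bound is read off from the first form of \eqref{eq:f}.

\begin{lemma}[Lower bound]\label{lem:lower}
Every partition $\Pi$ satisfies $f(\Pi)\ge L$.
\end{lemma}

The upper bound comes from the second form. It uses only that no player would rather be alone.

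\begin{lemma}[Upper bound]\label{lem:upper}
Every individually stable partition $\Pi$ satisfies $f(\Pi)\le L+|\Pi|$.
\end{lemma}

Call a coalition \emph{light} if its mass is at most $1/2$. The last lemma does the job of Lemmas 15--18 of \citet{dk}.

\begin{lemma}[One light coalition]\label{lem:light}
An individually stable partition has at most one light coalition.
\end{lemma}

The idea is to rank coalitions by $T_C/X_C$. By \eqref{eq:e}, this is the error that a member of negligible size would have in $C$. Given two light coalitions, the smallest member of the worse one wants to join the better one, and is admitted.

\section{Conclusion}

The Price of Anarchy of this game is controlled by the number of coalitions, and one explicit deviation bounds that number. The worst-case ratio lies between $3/2$ and $3$, and we leave its exact value open. It would also be interesting to know whether a similar count works for other weightings of the players' errors.

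\section{Ethics and societal impact}

Our results are theoretical and concern total error weighted by sample count. They do not say that a stable or optimal partition treats players fairly. In Example~\ref{ex}, for instance, the player with the least data is the one excluded.

\appendix

\section{Proofs for optimality}\label{app:opt}

\begin{proof}[Proof of Theorem~\ref{thm:opt}]
Start with any partition and with $k=M$. We maintain that the players after $k$ are alone. If $P_k$ is a single coalition, the partition is $\Pi_k$ and we stop. Otherwise, apply Lemma~\ref{lem:isolate} to the coalition containing $m=k$ and any other coalition inside $P_k$. This isolates player $k$ without raising the cost, and we decrease $k$ by one. The process stops by $k=1$, so some $\Pi_k$ is optimal. By Lemma~\ref{lem:convex}, $f(\Pi_k)$ is nonincreasing up to $k^*$ and increasing afterwards.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:isolate}]
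Let $z=x_m$. By \eqref{eq:f}, we must show that $z+q_R-q_P-q_Q\ge0$. Since $X_R=X_P+X_Q-z$ and $X_Rq_R=X_Pq_P+X_Qq_Q-z^2$,
\[
X_R\,(z+q_R-q_P-q_Q)=(X_P-z)(z-q_Q)-(z-q_P)(z-X_Q).
\]
Now $q_P,q_Q\le z$ and $q_Q\le X_Q$, and also $q_P\ge z^2/X_P\ge 2z-X_P$. Therefore
\[
(z-q_P)(z-X_Q)\le(z-q_P)(z-q_Q)\le(X_P-z)(z-q_Q).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:convex}]
Write $x=x_{k+1}$, $X=X_{P_k}$, $q=q_{P_k}$, and $\delta=x(X+q)/(X+x)$. Equations \eqref{eq:f} and \eqref{eq:e} give
\[
f(\Pi_{k+1})-f(\Pi_k)=\delta-1,\qquad e_{k+1}(P_{k+1})-\frac1x=\frac{X}{x(X+x)}\,(\delta-1),
\]
so the signs agree. The expression $\delta$ is nondecreasing in $x$, in $q$, and, when $q\le x$, in $X$. The players are sorted, so $q\le x$ for every $k$, and each of $x,q,X$ is nondecreasing in $k$. Updating them in this order shows that $\delta$ is nondecreasing in $k$.
\end{proof}

\section{Proofs for the Price of Anarchy}\label{app:poa}

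\begin{proof}[Proof of Theorem~\ref{thm:poa}]
By Lemma~\ref{lem:light}, at least $|\Pi|-2$ coalitions of $\Pi$ are not light and do not contain player $M$. Each such $C$ has $\sum_{i\in C}w_i\ge\min(X_C,1)>1/2$. Hence $L\ge1+(|\Pi|-2)/2=|\Pi|/2$. Lemmas~\ref{lem:upper} and~\ref{lem:lower} now give
\[
f(\Pi)\le L+|\Pi|\le 3L\le 3f(\Pi_{opt}).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:lower}]
Let $m$ be the highest-numbered player of a coalition $C$. Then $q_C\le x_m$, so \eqref{eq:f} gives $f(C)\ge1+\sum_{i\in C\setminus\{m\}}x_i$. Summing over the coalitions, each player $i$ contributes either $1$ or $x_i$, and player $M$ contributes $1$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:upper}]
Let $j\in C\in\Pi$. Player $j$ does not prefer to be alone, so by \eqref{eq:e},
\[
\frac{(X_C-x_j)^2}{X_C^2}\le e_j(C)-\frac1{X_C}\le\frac1{x_j}-\frac1{X_C}=\frac{X_C-x_j}{x_jX_C}.
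\]
It follows that $x_j(X_C-x_j)/X_C\le1$ (trivially so if $C=\{j\}$). The same quantity is at most $x_j$, and hence at most $w_j$. Summing \eqref{eq:f} over the coalitions gives $f(\Pi)\le|\Pi|+\sum_jw_j\le|\Pi|+L$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:light}]
Suppose that $A$ and $B$ are two light coalitions of the partition, named so that $T_A/X_A\ge T_B/X_B$. Let $a$ be a smallest player of $A$, and put $x=x_a$ and $B'=B\cup\{a\}$. The number $q_{B'}$ is a weighted average of $q_B$ and $x$, so it is less than their sum. Thus $T_{B'}<T_B+2x$, and \eqref{eq:e} gives
\begin{equation}\label{eq:join}
e_j(B')<\frac{T_B+2x-2x_j}{X_B+x}\qquad\text{for all }j\in B'.
\end{equation}

\emph{The members of $B$ admit $a$.} Each $j\in B$ has $e_j(B)\ge1/X_B\ge2$. So by \eqref{eq:join},
\[
e_j(B')<\frac{X_B\,e_j(B)+2x}{X_B+x}\le e_j(B).
\]

\emph{Player $a$ wants to move.} Adding $1\ge2X_B$, $X_A\ge x$ and $q_A\ge x$ gives $T_A\ge2(X_B+x)$. So by \eqref{eq:join},
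\[
e_a(B')<\frac{T_B}{X_B+x}=\frac{T_B}{X_B}\left(1-\frac{x}{X_B+x}\right)\le\frac{T_A}{X_A}\left(1-\frac{2x}{T_A}\right)=e_a(A).
\]
This contradicts individual stability.
\end{proof}

\section{Verification of Example~\ref{ex}}\label{app:example}

Fix $\varepsilon$ and let $z\to\infty$. If player 4 has a set $Q$ of partners, then by \eqref{eq:e} its error is
\[
\frac1z+\frac{c_Q}{z^2}+O(z^{-3}),\qquad\text{where } c_Q=\sum_{i\in Q}x_i^2+X_Q^2-X_Q.
\]
We have $c_{\{2,3\}}=-\frac18$. This is strictly less than each of $c_\emptyset=0$, $c_{\{1\}}=2\varepsilon^2-\varepsilon$ and $c_{\{1,2,3\}}=2\varepsilon^2-\frac18$. So for large $z$, player 4 stays where it is and refuses player 1. The errors of players 2 and 3 tend to 2, whereas either would have error at least $1/(\frac14+\varepsilon)\ge\frac83$ alone or with player 1. The partition is therefore individually stable.

By \eqref{eq:f}, $f(\{1\})=1$ and $f(Q\cup\{4\})\to1+2X_Q$, which gives the stated costs. Integer sample counts realize the example: take $\sigma^2=1$, $\mu_e=4k$ and counts $1,k,k,n_4$, with $k\ge2$ and $n_4$ large. Then $\varepsilon=1/(4k)$ can be made arbitrarily small.

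\end{document}
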